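\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{immconj}{The Immersion Conjecture}
\newtheorem*{minconj}{Thomas's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Sym}{Sym}

\title[Well-quasi-ordering quasi-transitive graphs]{Well-quasi-ordering quasi-transitive graphs by immersions and minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on its vertices. Conjectures of Nash-Williams and of Thomas predict that the countable graphs are well-quasi-ordered by immersions and by minors, respectively.

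We prove both statements for all locally finite quasi-transitive graphs. In particular, the locally finite Cayley graphs are well-quasi-ordered by either relation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two conjectures on the well-quasi-ordering of infinite graphs. A quasi-order is a \emph{well-quasi-order} if every infinite sequence $q_1,q_2,\dots$ in it has indices $m<n$ with $q_m\le q_n$. A graph $H$ is \emph{immersed} in a graph $G$ if there are an injection $\eta\colon V(H)\to V(G)$ and edge-disjoint paths in $G$, one from $\eta(u)$ to $\eta(v)$ for each edge $uv$ of $H$. Nash-Williams~\cite{NW} conjectured in 1965 that all graphs, finite or infinite, are well-quasi-ordered by immersion. Robertson and Seymour~\cite{GM23} proved this for finite graphs, and Andreae~\cite{And} refuted it for uncountable graphs. As far as we know, the countable case is open.

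\begin{immconj}
The countable graphs are well-quasi-ordered by immersion.
\end{immconj}

The minor relation has a parallel history. It well-quasi-orders the finite graphs~\cite{GM20} but not the uncountable ones~\cite{T88}, which leaves the following conjecture from~\cite{T89}.

\begin{minconj}
The countable graphs are well-quasi-ordered by the minor relation.
\end{minconj}

Thomas~\cite{T89} proved this for the graphs of tree-width at most $k$, for each fixed $k$. Without a uniform bound little is known. Already the case of rayless graphs is equivalent to the open problem of whether the finite graphs are better-quasi-ordered~\cite{Geo}. Georgakopoulos and Hamann~\cite[Conjecture~5.1]{GH} proposed the special case of Cayley graphs. They proved the following, and left graphs with several ends open.

\begin{theorem}[Georgakopoulos and Hamann, {\cite[Proposition~5.1]{GH}}]
Up to mutual minor containment, there are exactly two locally finite one-ended vertex-transitive graphs.
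\end{theorem}

We prove both conjectures for all locally finite quasi-transitive graphs. No further assumption is made on the graphs or on their automorphism groups. In particular, the graphs may be inaccessible or non-unimodular.

\begin{theorem}\label{t:imm}
The locally finite quasi-transitive graphs are well-quasi-ordered by immersion.
\end{theorem}

\begin{theorem}\label{t:min}
The locally finite quasi-transitive graphs are well-quasi-ordered by the minor relation.
\end{theorem}

Every finite graph is quasi-transitive, so these statements extend the two theorems of Robertson and Seymour, on whose work our proof depends. They also give the locally finite case of the conjecture of Georgakopoulos and Hamann. We do not treat Cayley graphs of infinite degree.

\begin{corollary}
The Cayley graphs of finitely generated groups, with respect to finite generating sets, are well-quasi-ordered by immersion and by the minor relation.
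\end{corollary}

Both theorems follow from one result about graphs with a family of labelled vertex sets, called \emph{marks}, which a minor model has to respect. Precise definitions are in Section~\ref{s:prelim}.

\begin{theorem}\label{t:main}
Let $Q$ be a well-quasi-order. Then the locally finite quasi-transitive $Q$-marked graphs whose marks are cliques are well-quasi-ordered.
\end{theorem}

A natural plan is to cut each graph along separators that distinguish its ends, to compare the pieces by means of the finite theorem, and to glue the resulting models together. The obstacle is that these separators may grow without bound along a sequence of graphs. The finite theorem can send a large separator into another one, but it does not control the order in which the vertices arrive. This order matters: in a long planar strip, disjoint paths cannot pass each other.

We overcome this by using that every piece of a quasi-transitive graph recurs. If a piece can shuffle a family of paths once, then the graph can repeat the shuffle as often as we like. A structural lemma on pebble games from~\cite{Ubq2} then shows that all the relevant information about the order of many paths is carried by a bounded number of them, and a bounded number of paths can be controlled.

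Infinite pieces need separate arguments. Those without an infinite clique minor are planar up to small separations, by a theorem of Esperet, Giocanti and Legrand-Duchesne~\cite{EGL}. The others could be ignored in Theorem~\ref{t:min}, as they contain every countable graph as a minor. They cannot be ignored in Theorem~\ref{t:imm}, since an immersion has to respect degrees and small edge cuts.

Section~\ref{s:prelim} collects the results we quote, and Section~\ref{s:pebbles} proves two finite lemmas on pebbles and permutations. In Section~\ref{s:tree} we set up the decomposition and study the routing of paths between its separators. Section~\ref{s:frames} introduces the pieces and explains how to glue their models. Section~\ref{s:faithful} compares single pieces, and Section~\ref{s:main} contains the proofs of the theorems above.

\section{Preliminaries}\label{s:prelim}

Our terminology is that of~\cite{Die}. Graphs are simple, although the proof of Theorem~\ref{t:imm} allows parallel edges.

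\begin{definition}[Marked graphs and models]
Let $Q$ be a quasi-order. A \emph{$Q$-marked graph} is a graph with a family of \emph{marks}. Each mark $\mu$ has a label in $Q$ and a finite non-empty vertex set $V(\mu)$ that induces a connected subgraph. Automorphisms have to preserve marks and labels. A marked graph is \emph{locally finite} if every vertex has finite degree and lies in finitely many marks.

A \emph{model} $\eta$ of $H$ in $G$ consists of disjoint connected \emph{branch sets} $\eta(v)\subseteq V(G)$ for $v\in V(H)$, with an edge between $\eta(u)$ and $\eta(v)$ whenever $uv\in E(H)$, and of an injection from the marks of $H$ to those of $G$. We require that the label of $\eta(\mu)$ is at least that of $\mu$, and that $V(\eta(\mu))$ meets $\eta(v)$ for all $v\in V(\mu)$. We write $H\preceq G$ if there is a model. Models can be composed.
\end{definition}

The following is the hypergraph theorem of Robertson and Seymour, applied with the graph as transition graph and with its edges and marks as hyperedges.

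\begin{theorem}[{\cite[1.6]{GM23}}]\label{t:RS}
Let $Q$ be a well-quasi-order, let $\theta\in\mathbb N$, and let $F_1,F_2,\dots$ be finite $Q$-marked graphs in which the vertices of every mark of size less than $\theta$ are enumerated. Then for some $m<n$ there is a model $\eta$ of $F_m$ in $F_n$ with the following property. Every mark $\mu$ of size less than $\theta$ has an image of the same size, and the $i$th vertex of $\eta(\mu)$ lies in the branch set of the $i$th vertex of $\mu$.
\end{theorem}

By Ramsey's theorem, there is an infinite subsequence with such a model of each term in the next.

\begin{lemma}\label{l:select}
Let $V_1,V_2,\dots$ be finite sets, with a binary relation on their union. Suppose that for all $m<n$ some element of $V_m$ is related to no element of $V_n$. Then there are an infinite set $I$ and $v_n\in V_n$ for $n\in I$ such that $v_m$ is not related to $v_n$ for any $m<n$ in $I$.
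\end{lemma}

\begin{proof}
One element of $V_1$ is a witness for infinitely many $n$. Choose it, discard the other indices $n>1$, and continue with the next remaining index.
\end{proof}

A graph is \emph{accessible} if, for some $k$, any two of its ends are separated by at most $k$ vertices. The \emph{torso} of a vertex set $U$ in a graph $P$ arises from $P[U]$ by making the neighbourhood of each component of $P-U$ complete.

\begin{theorem}[\cite{EGL}]\label{t:EGL}
Let $P$ be a connected locally finite quasi-transitive graph with no $K_{\aleph_0}$ minor. Then $P$ is accessible. Moreover, $P$ has a tree-decomposition of finite adhesion, invariant under all automorphisms, each of whose torsos has bounded size or is $3$-connected and planar.
\end{theorem}

\begin{definition}[Fans and ray graphs]
Let $\omega$ be an end and $Z_0\subseteq Z$ finite vertex sets. A \emph{fan} from $(Z,Z_0)$ to $\omega$ is a set of disjoint $\omega$-rays, one starting at each vertex of $Z_0$, that otherwise avoid $Z$.

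As in~\cite{Ubq2}, the \emph{ray graph} of finitely many disjoint rays has these rays as vertices. Two of them are adjacent if they are joined by infinitely many disjoint paths that avoid the other rays.
\end{definition}

\begin{lemma}[{\cite[Lemma~3.2]{Ubq2} and \cite[Lemma~4.3]{Ubq1}}]\label{l:rays}
Let $\mathcal R$ be a finite set of disjoint $\omega$-rays. Then the ray graph of $\mathcal R$ is connected. If there is a fan from $(Z,Z_0)$ to $\omega$ and $|Z_0|=|\mathcal R|$, then there is such a fan in which each ray shares a tail with a ray of $\mathcal R$.
\end{lemma}

We use Menger's theorem between a finite vertex set and an end of a locally finite graph~\cite{Hal} without further comment.

\begin{lemma}\label{l:add}
Let $\omega$ be a thick end of a locally finite graph $P$, and let $Z_1,Z_2,\dots$ be finite sets of equal size that converge to $\omega$. Suppose that there are fans to $\omega$ from $(X,X_0)$ and from each $(Z_i,Z_{i,0})$, where $|Z_{i,0}|=d$. Then for some $i$ the sets $X$ and $Z_i$ are disjoint and there is a fan from $(X\cup Z_i,X_0\cup Z_{i,0})$ to $\omega$.
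\end{lemma}

\begin{proof}
Suppose not, and let $r=|X_0|$. For all large $i$, some set $Y_i$ of fewer than $r+d$ vertices meets every $\omega$-ray that starts in $X_0\cup Z_{i,0}$ and otherwise avoids $X\cup Z_i$. On a subsequence, $Y_i$ is the disjoint union of a fixed set $Y$ and a set $Y_i'$ that eventually avoids any given finite set.

Let $C$ be the component of $P-X-Y$ containing $\omega$. Choose $r+d+|Z_1|$ disjoint $\omega$-rays in $C$. Choose a finite connected set $D\subseteq C$ that contains their first vertices and all neighbours of $X\cup Y$ in $C$. For large $i$ we have $Z_i\subseteq C$, and $Z_i\cup Y_i'$ misses $D$ and one of these rays. So every vertex of $D$ starts an $\omega$-ray avoiding $X\cup Z_i\cup Y_i$.

A ray of the fan from $X$ that avoids $Y$ would reach $D$, and for large $i$ it would do so without meeting $Z_i\cup Y_i'$. This is impossible, so $|Y|\ge r$ and $|Y_i'|<d$. Hence a ray of the fan from $Z_i$ avoids $Y_i'$. It either avoids $X\cup Y$ or meets $D$ first. Both cases contradict the choice of $Y_i$.
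\end{proof}

\section{Pebbles and permutations}\label{s:pebbles}

Throughout, a \emph{tuple} has distinct entries and a \emph{subtuple} keeps their order. A \emph{move} in a finite graph replaces one entry of a tuple of vertices by a neighbour that is not in the tuple. The graph is \emph{$b$-pebble-win} if any two $b$-tuples are connected by a sequence of moves. A path is \emph{bare} if its inner vertices have degree two in the graph.

\begin{lemma}[{\cite[Lemma~4.9]{Ubq2}}]\label{l:pebble}
Let $R$ be a finite connected graph with at least $b+2$ vertices that is not $b$-pebble-win. Then $R$ has a bare path containing all but at most $b$ vertices. Unless $R$ is a cycle, all edges of this path are bridges.
\end{lemma}

\begin{lemma}\label{l:enum}
The vertices of a connected graph $R$ of order $j\ge9$ have an enumeration in which, for every $b\le\sqrt j$, any two subtuples of length $b$ are connected by moves.
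\end{lemma}

\begin{proof}
If $R$ is $\lfloor\sqrt j\rfloor$-pebble-win, any enumeration will do. If $R$ is a cycle, enumerate along it. Otherwise Lemma~\ref{l:pebble} gives a bare path $P=p\dots p'$ of bridges with more than $\sqrt j$ vertices. List first the vertices outside $P$ on the side of $p$, by decreasing distance from $p$. Then list $P$, and then the remaining vertices by increasing distance from $p'$.

Given a subtuple, push its entries on $P$ towards $p'$ and bring in those on the side of $p$, nearest first. Then push all entries on $P$ towards $p$ and bring in the others, nearest first. We obtain a tuple that lies on $P$ in its natural order, and any two such tuples are connected by moves.
\end{proof}

The \emph{pattern} of a $b$-tuple of numbers is the element of $\Sym(b)$ that sends $i$ to the rank of the $i$th entry. The \emph{patterns of} $\pi\in\Sym(j)$ are the patterns of the subtuples of $(\pi(1),\dots,\pi(j))$. The next lemma is close to results of Atkinson and Beals~\cite{AB} on pattern classes closed under composition. We give a direct proof.

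\begin{lemma}\label{l:perm}
For each $b\ge1$ let $A_b$ be a subgroup of $\Sym(b)$. Then the following holds for all sufficiently large $j$. If every pattern of $\pi\in\Sym(j)$ of length $b\le\sqrt j$ lies in $A_b$, then $\pi\in A_j$.
\end{lemma}

\begin{proof}
Suppose that $\pi_1,\pi_2,\dots$ are counterexamples of lengths $j_1<j_2<\cdots$. Put $b=j_1$, so that $A_b\ne\Sym(b)$. Consider $\pi=\pi_i$ with $j=j_i\ge b^2+2$. Let $R$ be the graph on $\{1,\dots,j\}$ in which $u$ and $v$ are adjacent if $|u-v|=1$ or $|\pi(u)-\pi(v)|=1$.

For a $b$-tuple $t$ in $R$, let $\alpha$ be the pattern of $t$ and $\beta$ that of $\pi(t)$. Then $\beta\alpha^{-1}$ is a pattern of $\pi$, so $A_b\alpha=A_b\beta$. Every move preserves $\alpha$ or $\beta$, and hence preserves this coset. So $R$ is not $b$-pebble-win, and by Lemma~\ref{l:pebble} it has at most $b+2$ vertices of degree greater than two.

If $|\pi(v+1)-\pi(v)|\ne1$, then $v$ is such a vertex or $\pi(v)\in\{1,j\}$. Thus $\pi$ consists of at most $b+5$ runs, on each of which it increases or decreases in steps of one. Pass to a subsequence on which the number of runs, their directions and the relative order of their values are constant, and on which the length of each run is non-decreasing. Then $\pi_i$ is a pattern of $\pi_l$ whenever $i<l$. For $j_l\ge j_i^2$ this gives $\pi_i\in A_{j_i}$, a contradiction.
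\end{proof}

\section{The decomposition tree}\label{s:tree}

From now on all marked graphs $G$ under comparison are locally finite and quasi-transitive, and their marks are cliques. We call $G$ \emph{prepared} if it is connected and every mark $\mu$ has a \emph{witness}, a vertex whose neighbourhood is $V(\mu)$. In this section and the next, $G$ is prepared and $\Gamma$ is its automorphism group. A \emph{translate} is an image under $\Gamma$. We fix $K\ge2$ such that all marks have size at most $K$.

\subsection{Clusters and classes}

Let $(T,(V_x))$ be a tree-decomposition of $G$. An \emph{arc} is an oriented edge $e$ of $T$, and $\bar e$ is its reverse. We write $S_e$ for its adhesion set and call $|e|=|S_e|$ its \emph{order}. Let $B_e$ be the union of the parts on the side to which $e$ points, and let $C_e=B_e\setminus S_e$. For distinct arcs, $e<f$ means that some path in $T$ starts with $e$ and ends with $f$.

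An end lies \emph{beyond} $e$ if it has a ray in $C_e$. It \emph{lives at} a node $x$ if it lies beyond no arc leaving $x$. An edge of $T$ \emph{separates} two ends if they lie beyond its two orientations. It does so \emph{efficiently} if no vertex set smaller than its adhesion set separates them.

\begin{lemma}\label{l:tree}
The graph $G$ has a $\Gamma$-invariant tree-decomposition of finite adhesion with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item There are finitely many orbits of arcs, and each vertex of $G$ lies in $S_e$ for only finitely many arcs $e$.
\item Every edge separates two ends efficiently. Any two ends that are separated by an edge are separated efficiently by an edge.
\item If several ends live at $x$, then all edges at $x$ have order at most $K$. Moreover, no two of these ends are separated by at most $K$ vertices, and there is no bound on the number of vertices needed to separate two of them.
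\end{enumerate}
\end{lemma}

\begin{proof}
Carmesin, Hamann and Miraftab~\cite{CHM} construct, for every $k$, an invariant tree-decomposition that efficiently separates any two ends separable by at most $k$ vertices. Its edges induce distinct separations. Contract all edges that do not separate such a pair efficiently, and call the result $T^k$. Each of its adhesion sets $S$ is the neighbourhood of two components of $G-S$. By~\cite{TW}, a vertex lies in only finitely many such sets of size at most $k$. So $T^k$ satisfies (T1).

Being inseparable by at most $K$ vertices is an equivalence relation on the ends. Call its classes \emph{bundles}. An end beyond all arcs of a ray of $T^K$ is separated from every other end by one of their adhesion sets, since these sets eventually avoid any finite set. So every bundle with more than one end lives at a node of $T^K$, and there are only finitely many orbits of such bundles. Call a bundle \emph{wild} if there is no bound on the number of vertices needed to separate two of its ends. Then for some $k\ge K$, any two ends not in a common wild bundle are separated by at most $k$ vertices. Keep the edges of $T^k$ that efficiently separate such a pair, and contract the others.

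An edge of order at most $K$ splits no bundle. A remaining edge of larger order splits a bundle that is not wild, and an edge of order at most $K$ separates that bundle from any given wild bundle. So an edge of order greater than $K$ neither splits a wild bundle nor is incident with a node at which one lives. This gives (T2) and (T3).
\end{proof}

Fix such a decomposition. The stabiliser $\Gamma_x$ of a node $x$ has finitely many orbits on the arcs leaving $x$. It also has finitely many orbits on $V_x$, because a vertex in no adhesion set lies in only one part. Let $T_k$ be the spanning forest of $T$ formed by the edges of order at least $k$, so that $T_1=T$. By (T2) and compactness, for every ray of $T$ some end lies beyond all its arcs.

\begin{lemma}\label{l:lean}
\leavevmode
\begin{enumerate}
\item Every arc $e$ is the first arc of a ray in $T_{|e|}$.
\item Two ends that lie beyond the two directions of a double ray in $T_k$ are not separated by fewer than $k$ vertices. The same holds for an end living at $x$ and an end beyond a ray in $T_k$ that starts at $x$.
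\item If $e<f$ and the path from $e$ to $f$ lies in $T_k$, then $G$ has $k$ disjoint $S_e$--$S_f$ paths.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to find an arc $f\neq\bar e$ that leaves the head $y$ of $e$ and has $|f|\ge|e|$. Let $e$ efficiently separate $\omega'$ from $\omega$, with $\omega$ beyond $e$. If $\omega$ lies beyond an arc leaving $y$, that arc will do. Otherwise $V_y$ is infinite. Then $\Gamma_y$ moves $S_e$, and we take a translate of $\bar e$.

In (2), the edges separating the two ends are those of the given ray or double ray, so (T2) applies. For (3), extend the path to a double ray in $T_k$ by (1), and apply (2) and Menger's theorem.
\end{proof}

\begin{definition}[Clusters and classes]
A \emph{$k$-cluster} is the union of an orbit of components of $T_k$. There are finitely many $k$-clusters. For arcs $e,f$ write $e\to_kf$ if some translate $f'$ of $f$ satisfies $e<f'$ and the path from $e$ to $f'$ lies in $T_k$. This relation is transitive. Two arcs are in the same \emph{$k$-class} if $e\to_kf\to_ke$.
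\end{definition}

\begin{lemma}\label{l:classes}
The arcs of a $k$-cluster with at least one edge form either one $k$-class, or two $k$-classes which are exchanged by reversal. In particular $e\to_{|e|}e$ for every arc $e$.
\end{lemma}

\begin{proof}
Let $e,f$ be arcs of the cluster. Every node of the cluster is within bounded distance in $T_k$ of a translate of $f$. Going far along a ray in $T_k$ that starts with $e$, we see that $e\to_kf$ or $e\to_k\bar f$.

As there are finitely many orbits, some arc $e_0$ of the cluster satisfies $e\to_ke_0$ whenever $e_0\to_ke$. The set $\{e:e_0\to_ke\}$ is then a $k$-class. So is its reverse, since $e\to_kf$ implies $\bar f\to_k\bar e$. By the first paragraph these two classes cover the arcs of the cluster.
\end{proof}

\subsection{Positions and signatures}

A \emph{straight linkage} at an arc $e$ consists of some $\gamma\in\Gamma$ with $e<\gamma e$ and $S_e\cap S_{\gamma e}=\emptyset$, together with disjoint paths joining each $v\in S_e$ to $\gamma v$. Every arc has one. Indeed, Lemmas~\ref{l:classes} and~\ref{l:lean}(3) give some $\gamma$, a permutation $\sigma$ of $S_e$ and disjoint paths from each $v$ to $\gamma\sigma v$. Concatenating translates joins $v$ to $\gamma^r\sigma^rv$, and we take $r$ large with $\sigma^r=1$.

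Let $R(e)$ be the following graph on $S_e$. Two vertices are adjacent if, in some straight linkage, their paths are joined by a \emph{rung}: a path in $C_e\cap C_{\gamma\bar e}$ that avoids the other paths. This definition is invariant under $\Gamma$, and $R(\bar e)=R(e)$.

\begin{lemma}\label{l:R}
The graph $R(e)$ is connected.
\end{lemma}

\begin{proof}
The images of a straight linkage under $1,\gamma,\gamma^2,\dots$ form $|e|$ disjoint rays. Let $\omega$ be an end beyond all $\gamma^ie$. By Lemma~\ref{l:lean} there are $|e|$ disjoint $\omega$-rays starting in $S_e$, and they cover $S_{\gamma^ie}$ for all $i$. Hence our periodic rays belong to $\omega$, and their ray graph is connected by Lemma~\ref{l:rays}. Each edge of this ray graph yields a rung in $C_e\cap C_{\gamma^i\bar e}$ for large $i$.
\end{proof}

\begin{definition}[Positions]
A \emph{$b$-position} is a pair $p=(e,t)$, where $e$ is an arc and $t$ is a $b$-tuple in $S_e$. Its \emph{subpositions} are given by the subtuples of $t$. For $\sigma\in\Sym(b)$ put $p^\sigma=(e,(t_{\sigma(1)},\dots,t_{\sigma(b)}))$.

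We write $p\to q$ if $q$ has a translate $(f,u)$ with $e<f$ such that disjoint paths in $B_e\cap B_{\bar f}$ join each $t_i$ to $u_i$. Two positions are \emph{equivalent}, written $p\sim q$, if $p\to q\to p$.
\end{definition}

By adding straight linkages at both ends we can make the paths \emph{clean}. This means that $B_f\subseteq C_e$ and that their inner vertices lie in $C_e\setminus B_f$. Hence $\to$ is reflexive and transitive. It is preserved when both positions are reordered in the same way, or restricted to the same indices. If $t'$ arises from $t$ by a move in $R(e)$, then a rung shows that $(e,t)\sim(e,t')$.

\begin{lemma}\label{l:sym}
Let $p,q$ be $b$-positions whose arcs are in the same $b$-class. Then $p\sim q^\sigma$ for some $\sigma$. Moreover, $p\to q$ implies $p\sim q$.
\end{lemma}

\begin{proof}
In a connected graph, moves can take a tuple to any vertex set of the same size. With Lemma~\ref{l:lean}(3) this gives $p\to q^\sigma$ and $q\to p^\tau$ for some $\sigma$ and $\tau$. If $p\to q$, then $p\to p^\tau$. Iterating gives $p^\tau\to p^{\tau^2}\to\dots\to p$, and so $q\to p$. This proves the second assertion, which in turn gives $p\sim q^\sigma$.
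\end{proof}

\begin{definition}[Signatures]
In each $b$-cluster, number the $b$-classes starting from $1$, and choose a \emph{base} $b$-position in each class. The \emph{signature} $\sig(p)$ of a $b$-position $p$ consists of the number of its class and the set of all $\sigma\in\Sym(b)$ for which $p^\sigma$ is equivalent to the base position of that class.
\end{definition}

For fixed $b$, signatures lie in a finite set that does not depend on $G$. Two $b$-positions in the same $b$-cluster are equivalent if and only if they have the same signature. Also, $\sig(p^\sigma)$ is determined by $\sig(p)$ and $\sigma$. Signatures play the role of the compatible orderings of adhesion sets that are used for bounded tree-width, as in~\cite{T89}.

\section{Frames and placements}\label{s:frames}

Fix an integer $L$ larger than $K$ and than the orders of all arcs.

\begin{definition}[Frames]
The \emph{frame} $F_x$ of a node $x$ is obtained from $G[V_x]$ by attaching a \emph{collar} for each arc $e$ leaving $x$. The collar consists of $L$ new copies of $R(e)$, its \emph{layers}. Each $v\in S_e$ starts a path, its \emph{column}, that runs through the copies of $v$ in order. The last layer is the \emph{hole} of $e$, and also of $\bar e$. The marks of $F_x$ are those marks of $G$ that lie in $V_x$ together with a witness.

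We obtain $F_x^+$ by adding, for each hole, a new vertex adjacent to all vertices of the hole. This vertex is its \emph{centre}.
\end{definition}

Every clique lies in a part, so every edge and every mark of $G$ occurs in a frame. Both $F_x$ and $F_x^+$ are locally finite, and $\Gamma_x$ acts quasi-transitively on them.

We choose $L$ so large that every frame which has a $K_{\aleph_0}$ minor for some number of layers has one for $L$ layers. A node $x$ is \emph{finite} if $V_x$ is finite, \emph{rich} if $F_x$ has a $K_{\aleph_0}$ minor, and \emph{flat} otherwise. If $x$ is flat, then $F_x^+$ has no $K_{\aleph_0}$ minor, being a minor of the frame with $L+1$ layers.

\begin{definition}[Placements]
Let $G'$ be another prepared graph and $x'$ a node of its tree. A \emph{placement of $x$ at $x'$} is a model $\eta$ of $F_x$ in $G'$ with the following extra data. Each arc $e$ leaving $x$ is assigned a translate $\eta(e)$ of an arc leaving $x'$ and an injection $\eta_e\colon S_e\to S_{\eta(e)}$, such that
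\begin{itemize}
\item $\eta_e(v)$ lies in the branch set of the copy of $v$ in the hole of $e$;
\item the sets $B_{\eta(e)}$ are disjoint from each other and from the images of the marks;
\item no branch set meets any $C_{\eta(e)}$.
\end{itemize}
We put $\eta(\bar e)=\overline{\eta(e)}$ and $\eta_{\bar e}=\eta_e$. For a position $p=(e,t)$ on an arc entering or leaving $x$, we write $\eta p=(\eta(e),\eta_e(t))$.
\end{definition}

Each node $x$ has a \emph{natural placement} at itself, which sends every position to a translate. To construct it, concatenate straight linkages at each arc $e$ leaving $x$ so that all edges of $R(e)$ occur as rungs, and repeat this $L$ times. The segments of the paths are the branch sets of the collar.

By (T2), each $C_f$ contains a connected set adjacent to all of $S_f$, and this set can serve as a centre. So the following data give a placement of $x$ at $x'$: a model of $F_x$ in $F_{x'}^+$ which sends holes to holes, as if they were marks, and which avoids the centres of the image holes.

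\begin{lemma}\label{l:frame}
The frame $F_x$ is connected, and the holes of distinct arcs $e,f$ leaving $x$ are joined in it by $\min\{|e|,|f|\}$ disjoint paths. Suppose that $V_x$ is infinite, and let $\kappa$ be the maximum of $K$ and the orders of the edges at $x$. Then the following hold.
\begin{enumerate}
\item If $|X|\le\kappa$, then $F_x-X$ has only one infinite component.
\item For each hole $Z$ there is a fan in $F_x$ from $(Z,Z)$ to every end of $F_x$.
\item If $x$ is flat, then $F_x$ and $F_x^+$ are one-ended.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subseteq V(F_x)$ be finite. If $|X|<L$, let $X^*\subseteq V_x$ arise from $X$ by replacing each collar vertex by the first vertex of its column. Otherwise replace each vertex in the collar of $e$ by all of $S_e$. In both cases $S_e\setminus X^*$ lies in one component of $F_x-X$, since its columns and some layer avoid $X$. Hence
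\begin{equation}\label{e:proj}
\text{vertices of $V_x$ in one component of $G-X^*$ lie in one component of $F_x-X$.}
\end{equation}
Together with Lemma~\ref{l:lean}(3) and Menger's theorem, this proves the first sentence.

Every infinite subset of $V_x$ accumulates at an end of $G$ that lives at $x$, and every ray in such an end meets $V_x$ infinitely often. So by~\eqref{e:proj}, two infinite components of $F_x-X$ yield two ends that live at $x$ and are separated by $X^*$. Now (1) follows from (T3). Statement (2) follows from (1), \eqref{e:proj} and Lemma~\ref{l:lean}. We also see that $F_x$ and $F_x^+$ are one-ended if only one end lives at $x$.

Suppose that several ends live at $x$. By~\eqref{e:proj}, the vertices of $V_x$ on a ray of such an end converge to a single end of $F_x$. Distinct ends give distinct ends of $F_x$, because the natural placement has finite branch sets. As $|X^*|\le L|X|$, it follows from (T3) that $F_x$ is inaccessible. So $x$ is rich by Theorem~\ref{t:EGL}, which proves (3).
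\end{proof}

Let $e$ be an arc entering or leaving $x$. Call another such arc \emph{opposite} to $e$ if it lies on a different edge and exactly one of the two arcs enters $x$. A \emph{partner} of $e$ is an opposite arc in the same $|e|$-class. It has order at least $|e|$. Every arc has a partner at each of its two nodes, since $e\to_{|e|}e$.

\begin{lemma}\label{l:transport}
Let $d,e$ be opposite arcs at $x$ of order at least $b$.
\begin{enumerate}
\item There are $b$-positions $p$ on $d$ and $q$ on $e$ such that $\eta p\sim\eta q$ for every placement $\eta$ of $x$ in which $\eta(d)$ and $\eta(e)$ are in the same $b$-class.
\item Let $|d|\ge|e|$ and let $\eta$ be such a placement. If $b$-tuples $t,t'$ are connected by moves in $R(e)$, then $\eta(e,t)\sim\eta(e,t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that disjoint paths in $F_x$ join a $b$-tuple in the hole of $d$ to one in the hole of $e$, and let $p,q$ be the corresponding positions. The branch sets along these paths show that $\eta p\to\eta q$ if $d$ enters $x$, and that $\eta q\to\eta p$ otherwise. By Lemma~\ref{l:sym} the two images are equivalent. Such paths exist by Lemma~\ref{l:frame}, which gives (1).

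For (2) we may assume that $t'$ arises from $t$ by one move. Take $|e|$ disjoint paths between the two holes, and let $p$ be given by the other ends of the paths at $t$. The new entry of $t'$ lies on none of these $b$ paths, and the edge of the move is present in the hole. Extending one path by this edge gives $\eta(e,t)\sim\eta p\sim\eta(e,t')$.
\end{proof}

\begin{lemma}\label{l:glue}
Suppose that every node $x$ of $T$ has a placement $\eta_x$ in $G'$. Suppose also that $\eta_x(e,t)\to\eta_y(e,t)$ whenever $e$ is an arc from $x$ to $y$ and $t$ enumerates $S_e$. Then $G\preceq G'$.
\end{lemma}

\begin{proof}
Root $T$ and replace the placements by translates, working away from the root. Suppose that $\eta_x$ has been fixed and that $e$ leads from $x$ to a child $y$. Translate $\eta_y$ so that clean paths lead from $\eta_x(e,t)$ to $\eta_y(e,t)$.

The inner vertices of these paths lie in $C_{\eta_x(e)}\setminus B_{\eta_y(e)}$. The branch sets and the marks used by $\eta_y$ lie in $B_{\eta_y(e)}\subseteq C_{\eta_x(e)}$, and so do the sets $B_{\eta_y(f)}$ for the arcs $f$ leading to children of $y$. Hence all placements and paths are disjoint, except at the ends of the paths.

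For $v\in V(G)$, unite the branch sets of $v$ and of its columns in all frames with the paths belonging to $v$. This set is connected, as the nodes whose parts contain $v$ form a subtree. Since every edge and every mark of $G$ occurs in a frame, we obtain a model of $G$.
\end{proof}

\section{Faithful placements}\label{s:faithful}

In this section we fix integers $a\ge1$ and $\theta\ge\max\{9,a^2\}$. An arc, or its hole, is \emph{small} if its order is less than $\theta$, and \emph{large} otherwise.

\begin{definition}[Faithful]
A placement $\eta$ of $x$ is \emph{faithful} if $\sig(\eta p)=\sig(p)$ for all $|e|$-positions $p$ on small arcs $e$ at $x$ and for all $a$-positions $p$ on large arcs at $x$.
\end{definition}

\begin{proposition}\label{p:faithful}
Let $Q$ be a well-quasi-order and let $G_1,G_2,\dots$ be prepared $Q$-marked graphs. For each $n$ let $x_n$ be a node of the tree of $G_n$. Then for some $m<n$ there is a faithful placement of $x_m$ at $x_n$.
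\end{proposition}

We may assume that the nodes $x_n$ are all finite, all rich or all flat, and we treat these cases in turn. Whenever we apply Theorem~\ref{t:RS}, holes are regarded as additional marks. Additional marks get labels from a finite antichain that is incomparable with $Q$.

\begin{lemma}\label{l:good}
Let $\eta$ be a placement of $x$ that preserves the number of the $a$-class of every large arc at $x$. Call such an arc \emph{good} if $\sig(\eta p)=\sig(p)$ for some $a$-position $p$ on it. Then this equation holds for all $a$-positions on a good arc. Moreover, a large arc is good if it is opposite to a good arc in the same $a$-class.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:transport}(2) with $b=a$ to a good arc and a partner of it. It shows that moves change neither $\sig(p)$ nor $\sig(\eta p)$. Every $a$-position on the arc can be reached by moves and reordering, so the first assertion follows. For the second, apply Lemma~\ref{l:transport}(1) both to $\eta$ and to the natural placement.
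\end{proof}

\subsection{Finite nodes}

\begin{proof}[Proof of Proposition~\ref{p:faithful} for finite nodes]
Let $e$ be an arc leaving $x_n$. If $e$ is small, choose an enumeration $t$ of $S_e$ and label its hole by $(\sig(e,t),\sig(\bar e,t))$. If $e$ is large, label its hole by the numbers of the $a$-classes of $e$ and $\bar e$. For each of these four possible labels, choose two holes with that label as \emph{reference holes}, or all of them if there are fewer. Refine the labels of the reference holes so that each is unique in its frame.

By Theorem~\ref{t:RS} we may assume that all frames have the same reference labels and that each frame has a model in the next. For each hole, fix an injection into its image hole that sends every vertex into its own branch set. Choose an $a$-tuple in each reference hole of the first frame and follow it along these injections. For some $m<n$, all the resulting positions, in both orientations, have the same signatures in $G_m$ as in $G_n$.

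The composite model gives a placement of $x_m$ at $x_n$. It is faithful on small arcs, and both arcs of each reference hole are good. Let $e$ be any large arc at $x_m$ and $d$ a partner of it. Some reference hole other than that of $e$ has the same unrefined label as the hole of $d$. So $e$ is opposite to a good arc in its $a$-class, and Lemma~\ref{l:good} completes the proof.
\end{proof}

\subsection{Rich nodes}

Let $x$ be rich. A \emph{port} is a pair $(Z,Z_0)$ that has a fan to every end of $F_x$. The vertices of $Z_0$ are its \emph{roots}. The next proof adapts the construction of infinite clique minors in~\cite[Lemma~5.2]{Ubq2}.

\begin{lemma}\label{l:ports}
Any sequence of ports has pairwise disjoint images under elements of $\Gamma_x$ with the following property. There are disjoint, pairwise adjacent connected sets in $F_x$, one for each root of each image, and each of them meets the union of the images precisely in its root.
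\end{lemma}

\begin{proof}
Take a model of $K_{\aleph_0}$. For every finite set $X$, almost all its branch sets lie in one component of $F_x-X$, and these components define an end $\omega$.

Fix $r$ branch sets. By the star--comb lemma~\cite[Lemma~8.2.2]{Die}, the first contains a comb whose teeth are adjacent to distinct further branch sets. Keep only these further branch sets, and repeat this with each of the other $r-1$. The spines of the combs are $r$ disjoint $\omega$-rays with a complete ray graph. In particular, $\omega$ is thick.

We add the ports one at a time. At each stage we have finite connected sets as required, and a fan to $\omega$ from everything used so far, with one ray starting in each of these sets. Lemma~\ref{l:add} allows us to add an image of the next port. By Lemma~\ref{l:rays} we may assume that the enlarged fan has a complete ray graph. Choose disjoint paths, far out, between all pairs of its rays. Add these paths and long initial segments of the rays to the connected sets, and continue.
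\end{proof}

\begin{lemma}\label{l:richsig}
Every $b$-position on an arc at a rich node has signature $(1,\Sym(b))$.
\end{lemma}

\begin{proof}
Holes are ports by Lemma~\ref{l:frame}(2). So Lemma~\ref{l:ports} gives $(\bar e,t)\to(f,u)$ for all arcs $e,f$ leaving $x$ and all $b$-tuples $t,u$ in their adhesion sets. Given $e$, let $\bar f$ be a partner of $e$. Then $\bar e\to_be\to_b\bar f\to_bf\to_b\bar e$. So the $b$-cluster has only one class, and Lemma~\ref{l:sym} shows that all its $b$-positions are equivalent.
\end{proof}

The \emph{atoms} at $x$ are the edges of $G[V_x]$, the marks of $F_x$ and the arcs $e$ leaving $x$, where $e$ has vertex set $S_e$. For a finite set $A$ of atoms, let $\partial A$ be the set of vertices that lie both in an atom of $A$ and in an atom outside $A$. Call $A$ \emph{tight} if $|\partial A'|\ge|\partial A|$ for all finite $A'\supseteq A$. Let $F(A)$ be the subgraph of $F_x$ induced by the vertices of the atoms in $A$ and the collars of the arcs in $A$. It carries the marks and holes of these atoms. Let $\kappa$ be as in Lemma~\ref{l:frame}.

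\begin{lemma}\label{l:tight}
The atoms can be partitioned into tight sets $A$ of bounded size with $|\partial A|\le\kappa$. For each of these, $(V(F(A)),\partial A)$ is a port.
\end{lemma}

\begin{proof}
Start with the partition into singletons, and visit each part infinitely often. If the visited part $A$ is not tight, replace it by a finite superset $A'$ with $|\partial A'|$ minimum, and replace every other part $B$ by $B\setminus A'$. Since $A\subseteq A'\setminus B$, we have
\[
|\partial(B\setminus A')|\le|\partial B|+|\partial A'|-|\partial(A'\setminus B)|\le|\partial B|.
\]
So each part is enlarged at most $\kappa$ times.

Always choose $A'$ within the smallest possible ball around the atom with which the part began. There are finitely many $\Gamma_x$-orbits of sets of atoms of any given diameter, so all parts stay within balls of bounded radius. Hence each part changes only finitely often, and the non-empty limit parts form the desired partition.

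Suppose that a set $X$ with $|X|<|\partial A|$ separates $\partial A$ from an end of $F_x$. By Lemma~\ref{l:frame}(1), it then separates $F(A)$ from the unique infinite component $C$ of $F_x-X$. Define $X^*$ as in the proof of that lemma, and let $A'$ consist of the atoms with no vertex in $C\setminus X^*$. Then $A'$ is finite and contains $A$. The vertices of any atom outside $X^*$ lie in one component of $F_x-X$, so $\partial A'\subseteq X^*$. This contradicts tightness. Thus there are $|\partial A|$ disjoint rays from $\partial A$ to each end, and they cannot return to $F(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:faithful} for rich nodes]
Partition the atoms at each $x_n$ as in Lemma~\ref{l:tight}. In each $F(A)$, give all holes one new label, and put a singleton mark with a second new label on each vertex of $\partial A$. For each $n$ this gives finitely many isomorphism types. By Theorem~\ref{t:RS} and Lemma~\ref{l:select}, there are $m<n$ such that every $F(A)$ at $x_m$ has a model in some $F(A')$ at $x_n$.

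Apply Lemma~\ref{l:ports} to the corresponding ports, one for each part $A$. A vertex that lies in several of the graphs $F(A)$ lies in $\partial A$ for each of them. We join its branch sets using the connected sets of the roots assigned to it. This gives a placement of $x_m$ at $x_n$, and it is faithful by Lemma~\ref{l:richsig}.
\end{proof}

\subsection{Flat nodes}

Let $x$ be flat. Then $F_x^+$ is one-ended and quasi-transitive, so its end is thick~\cite[Proposition~5.6]{Tho}.

\begin{lemma}\label{l:plane}
There is a $\Gamma_x$-invariant set $U$ such that all components of $F_x^+-U$ are finite and the torso $\Pi_0$ of $U$ is $3$-connected. Moreover, $\Pi_0$ has a plane drawing with bounded faces and no accumulation points, in which every triangle bounds a face. A subgroup $\Gamma_x^+$ of index at most two in $\Gamma_x$ preserves all clockwise orders in this drawing.
\end{lemma}

\begin{proof}
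Apply Theorem~\ref{t:EGL} to $F_x^+$. As there is one end and it is thick, exactly one part is infinite, and the components outside this part are finite. Its torso is planar, $3$-connected, locally finite, quasi-transitive and one-ended.

The interiors of the triangles of this torso, that is, their finite sides, are nested or disjoint. Each vertex lies in only finitely many of them, because a finite connected set containing it starts four disjoint rays. Delete the interiors of the maximal triangles and let $U$ be the remaining vertex set. Its torso $\Pi_0$ still has all the properties just listed, and has no separating triangle.

By a theorem of Babai~\cite{Bab}, a graph with these properties tiles the Euclidean or the hyperbolic plane with bounded faces, in such a way that its automorphisms extend to isometries.
\end{proof}

A \emph{cell} is the union of all components of $F_x^+-U$ with a given neighbourhood. The vertices of this neighbourhood are its \emph{attachments}. They form a clique in $\Pi_0$, so there are at most three. Let $\Pi$ arise from $F_x^+$ by identifying each cell to a single vertex. We draw $\Pi$ along $\Pi_0$, placing a cell with three attachments in the face they bound. The \emph{sites} of $\Pi$ are the cells and the centres that lie in $U$.

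\begin{lemma}\label{l:sites}
\leavevmode
\begin{enumerate}
\item Every mark lies in the union of a cell and its attachments. A hole whose centre lies in a cell is small.
\item A cell adjacent to a centre $c\in U$ has three attachments and contains exactly one vertex of the hole of $c$. Thus the edges of $\Pi$ at $c$ correspond bijectively to the vertices of this hole.
\item For each site $w$ there is a fan in $\Pi$ from $(N(w)\cup\{w\},N(w))$ to the end.
\item The group $\Gamma_x^+$ preserves the clockwise orders at the sites.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Marks are cliques, so we need only consider a mark $\mu$ with $V(\mu)\subseteq U$. Its witness in $V_x$ lies in no adhesion set, since its neighbourhood is a clique. So the witness has neighbourhood $V(\mu)$ in $F_x^+$ too. If it were in $U$, it would lie in a $K_4$ of the $3$-connected graph $\Pi_0$, which is impossible. So it lies in a cell with attachments $V(\mu)$. If a centre lies in a cell, every ray of a fan from its hole meets an attachment, so the hole has at most three vertices.

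(2) Let the cell contain $r\ge1$ vertices of the hole. It does not contain all of them, since $c$ has at least three neighbours in $\Pi_0$. The hole is connected, so one of its vertices is an attachment. The $r$ rays of a fan from the hole that start in the cell leave it through $r$ further attachments. Counting $c$ as well, we get $r+2\le3$.

(3) For a centre, take a fan from its hole in $F_x$. A ray meeting a cell uses two of its attachments, or it starts in the cell and uses one attachment other than $c$. By (2), no two rays meet the same cell, so we obtain a fan in $\Pi$. For a cell, take disjoint rays from its attachments in $\Pi_0$, and route each edge that is missing from $\Pi$ through a cell. Again no cell is needed by two rays, and the given cell is not needed at all.

(4) By (2), the clockwise order at each site is determined by the drawing of $\Pi_0$.
\end{proof}

\begin{lemma}\label{l:draw}
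Let $x,x'$ be flat nodes with plane graphs $\Pi,\Pi'$. Assign to each site $w$ of $\Pi$ a site $w'$ of $\Pi'$, and an injection from the edges at $w$ to those at $w'$ that preserves the clockwise order. Let $\Pi^*$ arise from $\Pi$ by subdividing every edge once. Then $\Pi^*$ has a model in $\Pi'$ in which the branch set of each site $w$ is a single image of $w'$ under $\Gamma_{x'}^+$, and in which the edges at $w$ are represented as prescribed.
\end{lemma}

\begin{proof}
Finitely many disjoint rays in $\Pi'$ have a cyclic order. Two consecutive ones are adjacent in their ray graph, because every compact set is surrounded by infinitely many disjoint cycles. If the rays start at leaves of a finite tree and otherwise avoid it, then their cyclic order is that of these leaves around the tree. So we can apply Lemmas~\ref{l:rays} and~\ref{l:add} without changing the cyclic order of a given fan.

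As the end is thick, it follows that for all large $N$ a fan can be led to the inner cycle of a model of the cylindrical grid $C_N\mathbin{\Box}P_N$, from whose outer cycle $N$ disjoint rays continue. We use the standard fact that any finite graph drawn in an annulus has a model in every sufficiently large cylindrical grid. In this model the vertices on the two boundaries can be attached at any prescribed places that respect the cyclic orders.

Exhaust the plane of $\Pi^*$ by closed discs $D_1\subset D_2\subset\cdots$, where $D_1$ misses $\Pi^*$ and each $D_{i+1}\setminus D_i$ contains at most one site. Let their boundaries avoid the vertices and cross the edges finitely often, and regard the crossings as subdividing vertices. We construct increasing finite models of $\Pi^*\cap D_i$. Each comes with a fan that has one ray for each crossing on $\partial D_i$, in the same cyclic order. If $D_{i+1}\setminus D_i$ contains no site, a cylindrical grid performs the next step.

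Suppose that it contains a site $w$. For each angle at $w$, draw a curve in $D_{i+1}\setminus D_i$ from this angle to $\partial D_{i+1}$ that avoids the other vertices and crosses edges finitely often. Remove a thin neighbourhood of the curve and of $w$. Each choice of angle leaves a finite graph in an annulus with no site. Lead the current fan into a cylindrical grid large enough for all these graphs.

By Lemmas~\ref{l:add} and~\ref{l:sites}, there is a distant image of $w'$ and a common fan from its neighbours and from the outer cycle of the grid, avoiding everything used so far. By planarity the rays belonging to $w'$ are consecutive, and they follow the clockwise order at $w'$. Discard those that correspond to no edge at $w$. Let the others correspond to the edges $f_1,\dots,f_d$ at $w$, in this order, and choose the angle between $f_d$ and $f_1$.

On the outer boundary of the chosen annulus, the severed edges at $w$ appear in the clockwise order $f_d,\dots,f_1$. Model its graph in the grid so that their rays come immediately before those of $w'$, and discard the unused rays. The two rays for $f_1$ are now consecutive. Join them by a path and discard their tails, then do the same for $f_2,\dots,f_d$. Next repair in this way the edges cut by the curve, starting nearest to $w$. The remaining rays form the required fan for $D_{i+1}$.

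The union of all the models is as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:faithful} for flat nodes]
To each cell we associate the finite graph induced by it and its attachments, with the centres inside the cell deleted. This graph carries the marks it contains. It also carries the holes of the deleted centres, enumerated and labelled as for finite nodes. If there are $d$ attachments, list them clockwise and put a singleton mark labelled $(i,d)$ on the $i$th. One cell is \emph{below} another if there is a model between these graphs as in Theorem~\ref{t:RS}.

For a centre in $U$, belonging to an arc $e$ leaving the node, let $t$ enumerate $S_e$ in the clockwise order given by Lemma~\ref{l:sites}(2). Let $u=t$ if $e$ is small, and let $u$ consist of the first $a$ entries of $t$ otherwise. The \emph{type} of the centre records $\sig(e,u)$, $\sig(\bar e,u)$ and whether $e$ is small. One centre is \emph{below} another if they have the same type and the hole of the first is no larger than that of the second. In that case we map the $i$th vertex of the first hole to the $i$th vertex of the second.

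Each node gives finitely many such data. By Theorem~\ref{t:RS} and Lemma~\ref{l:select}, there are $m<n$ such that every site at $x_m$ is below a site at $x_n$. Apply Lemma~\ref{l:draw} to this assignment.

In the image of each cell insert the given model. Replace any other cell that occurs in a branch set by one of its components. For an edge of $\Pi$ between a site and a vertex $v$ that is not a site, add the branch set of the subdividing vertex to that of $v$. For an edge between a cell and a centre, add this branch set, and the branch set of the centre in the model of the cell, to that of the unique vertex of the hole in the cell. Assign the other subdividing vertices to either end of their edges.

We obtain a model of $F_{x_m}$ in $F_{x_n}^+$ that sends holes to holes and avoids the centres of the image holes. The images of distinct cells have disjoint sets of attachments, so no mark is used twice. The resulting placement is faithful on small arcs by construction, and on large arcs by Lemma~\ref{l:good}.
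\end{proof}

\section{Proof of main results}\label{s:main}

It remains to pass from single nodes to whole graphs. We remove the edges of the decomposition trees one order at a time. This follows the pattern of proofs of tree theorems with gap conditions; see~\cite{Kri}.

\begin{definition}[Schemes]
Let $\K$ and $\K'$ be $k$-clusters of two prepared graphs. A \emph{$k$-scheme} from $\K$ to $\K'$ assigns to each node $x$ of $\K$ a placement $\eta_x$ at some node of $\K'$. For every arc $e$ entering or leaving $x$ and every $|e|$-position $p$ on $e$, we require:
\begin{enumerate}[label=(S\arabic*)]
\item if $|e|<k$, then $\sig(\eta_xp)=\sig(p)$;
\item if $|e|\ge k$ and $y$ is the other node of $e$, then $\eta_xp\sim\eta_yp$.
\end{enumerate}
For each arc it suffices to check this for one $p$, since the others are reorderings of it.
\end{definition}

A $j$-position is \emph{tame} if, for every $b\le\sqrt j$, all its subpositions of length $b$ are equivalent. For $|e|\ge9$, Lemma~\ref{l:enum} applied to $R(e)$ gives an enumeration of $S_e$ that is tame on both $e$ and $\bar e$.

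\begin{proof}[Proof of Theorem~\ref{t:main}]
A quasi-transitive marked graph has finitely many isomorphism types of components, each occurring with some cardinal multiplicity. By Higman's lemma~\cite{Hig}, it suffices to treat connected graphs.

We may also assume that they are prepared. Indeed, put a singleton mark with a new label on every vertex, and then add a new witness for every mark. In a model between two such enlarged graphs, the branch set of each old vertex contains an old vertex. The neighbourhood of each new vertex is a clique of old vertices, so deleting the new vertices leaves a model between the original graphs.

Suppose then that $G_1,G_2,\dots$ are prepared and that $G_m\not\preceq G_n$ for all $m<n$.

\begin{claim}\label{c:stages}
After passing to a subsequence, there are $k$-clusters $\K_n^k$ of $G_n$ for $k\le n$ such that $\K_n^1\supseteq\dots\supseteq\K_n^n$, and such that there is no $k$-scheme from $\K_m^k$ to $\K_n^k$ for $k\le m<n$.
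\end{claim}

\begin{proof}
The only $1$-cluster is the whole tree, and by Lemma~\ref{l:glue} there are no $1$-schemes for $m<n$.

Let $\K,\K'$ be $k$-clusters, and suppose that every $(k+1)$-cluster in $\K$ has a $(k+1)$-scheme to some $(k+1)$-cluster in $\K'$. Then the union of these is a $k$-scheme. To see this we need only check (S2) for $|e|=k$. In that case $\eta_xp$ and $\eta_yp$ are $k$-positions in $\K'$ with signature $\sig(p)$, so they are equivalent.

Hence Lemma~\ref{l:select} takes us from suitable $k$-clusters on an infinite index set $I_k$ to suitable $(k+1)$-clusters on an infinite set $I_{k+1}\subseteq I_k$. Choose the $n$th term of the subsequence from $I_n$.
\end{proof}

The conclusion of Claim~\ref{c:stages} survives passing to further subsequences and renumbering.

\begin{claim}\label{c:uniform}
After passing to a subsequence, there are $a\ge1$, $\theta\ge\max\{9,a^2\}$ and functions $\varphi_j$ such that the following hold whenever $\theta\le j\le\sqrt n$.
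\begin{enumerate}
\item Two arcs of $\K_n^j$ in the same $a$-class are in the same $j$-class.
\item If $p$ is a tame $j$-position in $\K_n^j$ and its subpositions of length $a$ have signature $s$, then $\sig(p)=\varphi_j(s)$.
\end{enumerate}
\end{claim}

\begin{proof}
If for some $k$ infinitely many $\K_n^k$ have no edge, keep only these terms and take $\theta\ge k$. The claim is then vacuous.

Otherwise we may assume that $\K_n^n$ contains an arc $e_n^+$ for every $n$. Let $e_n^-$ be its reverse. For $n\ge9$ fix an enumeration of their adhesion set that is tame on both arcs. For $\varepsilon\in\{+,-\}$ and $b\le\sqrt n$, let $r_{n,b}^\varepsilon$ be the position on $e_n^\varepsilon$ given by the first $b$ entries. By a diagonal argument we may assume that $\sig(r_{n,b}^\varepsilon)$ does not depend on $n$. Then the group
\[
A_b^\varepsilon=\{\sigma\in\Sym(b):(r_{n,b}^\varepsilon)^\sigma\sim r_{n,b}^\varepsilon\}
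\]
does not depend on $n$ either.

Let $\rho_b\in\Sym(b)$ reverse the order. Consider three statements about $b$: that $e_n^+$ and $e_n^-$ are in the same $b$-class, that $\rho_b\in A_b^+$, and that $\rho_b\in A_b^-$. Each is independent of $n$. Each, if true for $b$, is true for all smaller values; for the last two this uses tameness. Choose $a$ so that each statement is true for $a$ only if it is true for all $b$. Choose $\theta\ge\max\{9,a^2\}$ so that Lemma~\ref{l:perm} applies to both sequences of groups for all $j\ge\theta$.

By Lemma~\ref{l:classes}, every arc of $\K_n^j$ is in the $j$-class of $e_n^+$ or of $e_n^-$. With the choice of $a$ this gives (1).

For (2), let $p$ be in the class of $e_n^\varepsilon$, where we take $\varepsilon=+$ if there is only one class. By (1), the signature $s$ determines $\varepsilon$. Write $r_b=r_{n,b}^\varepsilon$. By Lemma~\ref{l:sym} we have $p\sim r_j^\pi$ for some $\pi$. By the Erd\H os--Szekeres theorem, $\pi$ has a monotone subsequence of length at least $\sqrt j$.

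Suppose first that this subsequence is increasing, and let $b\le\sqrt j$. A subposition of $r_j^\pi$ on which $\pi$ has pattern $\tau\in\Sym(b)$ is equivalent to $r_b^\tau$. One of these patterns is the identity, and $p$ is tame. So all of them lie in $A_b^\varepsilon$. Lemma~\ref{l:perm} now gives $\pi\in A_j^\varepsilon$, that is, $p\sim r_j$. If the subsequence is decreasing, the same argument for $p^{\rho_j}$ gives $p\sim r_j^{\rho_j}$.

If $\rho_a\in A_a^\varepsilon$, these two outcomes coincide. Otherwise $s$ tells them apart, since it equals $\sig(r_a)$ in the first case and $\sig(r_a^{\rho_a})$ in the second. So $s$ determines $\sig(p)$, independently of $n$.
\end{proof}

We use these values of $a$ and $\theta$ in the definition of faithfulness, and write $k(n)=\lfloor\sqrt n\rfloor$.

\begin{claim}\label{c:scheme}
Let $m<n$ and $k=k(m)\ge\theta$, and suppose that all arcs of $G_m$ have order at most $k(n)$. If every node $x$ of $\K_m^k$ has a faithful placement $\eta_x$ at a node of $\K_n^{k(n)}$, then these placements form a $k$-scheme from $\K_m^k$ to $\K_n^k$.
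\end{claim}

\begin{proof}
Small arcs satisfy (S1) by faithfulness. Let $e$ be a large arc at $x$, put $j=|e|$, and let $p=(e,t)$, where $t$ is given by Lemma~\ref{l:enum} for $R(e)$. Then $p$ is tame. Let $s$ be the signature of its subpositions of length $a$.

Take a partner $d$ of $e$ at $x$. The arcs $\eta_x(d)$ and $\eta_x(e)$ have order at least $j$, so they lie in $\K_n^j$. By faithfulness they are in the same $a$-class. By Claim~\ref{c:uniform}(1) they are therefore in the same $b$-class for all $b\le j$. Now Lemma~\ref{l:transport}(2) shows that $\eta_xp$ is tame. Its subpositions of length $a$ have signature $s$, again by faithfulness. Hence
\[
\sig(\eta_xp)=\varphi_j(s).
\]

If $j<k$, then Claim~\ref{c:uniform}(2) also applies to $p$ in $\K_m^j$. It gives $\sig(p)=\varphi_j(s)$, which proves (S1). If $j\ge k$, then the other node $y$ of $e$ lies in $\K_m^k$, and so $\sig(\eta_yp)=\varphi_j(s)$ as well. Both images lie in $\K_n^j$, so they are equivalent. This proves (S2).
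\end{proof}

Choose an infinite set of indices so sparse that any two of its elements $m<n$ satisfy the numerical assumptions of Claim~\ref{c:scheme}. By Claim~\ref{c:stages}, for each such pair some node of $\K_m^{k(m)}$ has no faithful placement at any node of $\K_n^{k(n)}$. The existence of a faithful placement depends only on the orbits of the two nodes, and each tree has finitely many orbits of nodes. So Lemma~\ref{l:select} gives an infinite sequence of nodes, none of which has a faithful placement at a later one. This contradicts Proposition~\ref{p:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
Apply Theorem~\ref{t:main} to graphs without marks.
\end{proof}

The final deduction is the one Robertson and Seymour~\cite{GM23} use for finite graphs.

\begin{proof}[Proof of Theorem~\ref{t:imm}]
For a graph $G$, define a marked graph $G^\circ$ on $V(G)\cup E(G)$ as follows. Each $v\in V(G)$ gives a mark consisting of $v$ and the edges at $v$. Two vertices of $G^\circ$ are adjacent if they lie in a common mark, and all marks have the same label. If $G$ is locally finite and quasi-transitive, then so is $G^\circ$. By Theorem~\ref{t:main} it suffices to show that a model $\eta$ of $H^\circ$ in $G^\circ$ yields an immersion of $H$ in $G$.

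The map on marks is an injection $\psi\colon V(H)\to V(G)$. The branch set of an edge $uv$ of $H$ is connected in $G^\circ$ and meets the marks of both $\psi(u)$ and $\psi(v)$. So it contains the edge set of a $\psi(u)$--$\psi(v)$ path in $G$. As branch sets are disjoint, these paths are edge-disjoint.
\end{proof}

\end{document}
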